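\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Frequencies of long periodic Toda chains\\ by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bambusi, Kappeler and Paul described the frequencies of a periodic Toda chain with $N\to\infty$ particles, at distance $N^{-2}$ from equilibrium, in terms of the KdV frequencies of two potentials. We give a short proof of their theorem, with smaller errors and for $C^1$ data. The Toda and KdV frequencies solve linear systems of the same form, and these systems obey a maximum principle. The same principle gives explicit upper and lower bounds for the frequencies of every state of the chain. We also recover the asymptotics of the actions, although they are no longer needed for the frequencies.
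\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{BKP} on periodic Toda chains with many particles. Let $N\ge3$, and extend Flaschka's variables $(b,a)\in\mathbb R^N\times\mathbb R^N_{>0}$ periodically. The Hamiltonian of the chain is
\[
\cH=\frac12\sum_{l=1}^N b_l^2+\sum_{l=1}^N a_l^2=\frac12\tr L^2,\qquad
(Ly)_l=a_{l-1}y_{l-1}+b_ly_l+a_ly_{l+1},
\]
where traces and determinants refer to $N$-periodic sequences. The symplectic leaves are the level sets of $\fb=\frac1N\sum b_l$ and $\fa=(\prod a_l)^{1/N}$. On each leaf $\cH$ is a function of the actions $I_1,\dots,I_{N-1}$, and the frequencies are $\omega_n=\partial_{I_n}\cH$.

For a real potential $q$ of period $1/2$ and mean zero, the KdV Hamiltonians
\[
\cH_1=\frac12\int_0^{1/2}q^2\,dx,\qquad \cH_2=\int_0^{1/2}\Big(\frac12(\partial_xq)^2+q^3\Big)dx
\]
are functions of actions $I_n$, $n\ge1$, and the KdV frequencies are $\partial_{I_n}\cH_2$. Both sets of actions are defined in \eqref{act}.

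Let $C_0^r(\mathbb T)$ be the space of real $C^r$ functions of period one and mean zero. To $\alpha,\beta\in C_0^r(\mathbb T)$ one associates a state and two potentials,
\begin{equation}\label{data}
b^N_l=\frac{\beta(l/N)}{4N^2},\qquad a^N_l=1+\frac{\alpha(l/N)}{4N^2},\qquad q_\pm(x)=-2\alpha(2x)\mp\beta(2x).
\end{equation}
Write $\omega_n^N,I_n^N$ for the frequencies and actions of the state, and $\omega_n^\pm,I_n^\pm,\gamma_n^\pm$ for the frequencies, actions and spectral gap lengths of $q_\pm$. The frequencies of $\frac1{2N}\cH_1-\frac1{24(2N)^3}\cH_2$ at $q_\pm$ are
\[
\Omega_n^\pm=\frac{2\pi n}N-\frac{\omega_n^\pm}{192N^3}.
\]
Finally let $F:\mathbb N\to[1,\infty)$ be increasing and unbounded with $F(N)\le N^\eta$, and put $M=[F(N)]$. The theorem in question is \cite[Theorem 1.1]{BKP}.

\begin{theorem}\label{main}
Let $\eta\le1/3$. The following hold as $N\to\infty$, uniformly in $n$ and for $\alpha,\beta$ in bounded subsets of $C_0^2(\mathbb T)$.

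At the edges, $1\le n\le F(M)$:
\begin{equation}\label{edge}
\omega^N_n-\Omega^-_n,\quad \omega^N_{N-n}-\Omega^+_n
=O\Big(\frac1{N^3}\Big(\frac{n^2F(M)}{M^{1/2}}+\frac1{F(M)^{5/2}}\Big)\Big).
\end{equation}

In the bulk, $M<n<N-M$:
\begin{equation}\label{bulk}
\omega_n^N=2\sin\frac{\pi n}N\,\Big(1+O\Big(\frac{\log M}{M^2}\Big)\Big).
\end{equation}

In between, $F(M)<n\le M$:
\begin{equation}\label{between}
0<\omega_n^N,\ \omega^N_{N-n}=\frac{2\pi n}N+O\Big(\frac{n^3}{N^3}\Big).
\end{equation}
\end{theorem}

Its companion for the actions is \cite[Theorem 1.2]{BKP}.

\begin{theorem}\label{actions}
Let $\eta<1/2$. With the same uniformity,
\begin{align*}
8N^2I_n^N&=I_n^-+O\Big(\Big(\gamma_n^-+\frac{M^2}N\Big)\Big(\frac{F(M)}{M^{1/2}}+\frac M{N^{1/2}}\Big)\Big),&&1\le n\le F(M),\\
N^2I_n^N&=O\Big(\frac1n\Big((\gamma_n^-)^2+\frac{M^4}{N^2}\Big)\Big),&&F(M)<n\le M,\\
N^2I_n^N&=O\Big(\frac1{nM^2}\Big),&&M<n\le N/2.
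\end{align*}
The same holds for $I^N_{N-n}$, with $I_n^+,\gamma_n^+$ in place of $I_n^-,\gamma_n^-$.
\end{theorem}

We obtain Theorem \ref{main} from a stronger statement. Let $\mu_-$ and $\mu_+$ be the smallest and largest eigenvalue of $L$ on $2N$-periodic sequences.

\begin{theorem}\label{strong}
{\rm(i)} For every state $(b,a)$ and every $0<n<N$,
\[
2\fa\sin\frac{\pi n}N\le\omega_n\le\frac{\mu_+-\mu_-}2\,\sin\frac{\pi n}N.
\]
{\rm(ii)} Uniformly for $1\le n\le N^{1/3}$ and $\alpha,\beta$ in bounded subsets of $C^1_0(\mathbb T)$,
\[
\omega^N_n-\Omega^-_n,\quad \omega^N_{N-n}-\Omega^+_n=O(nN^{-7/2}).
\]
\end{theorem}

\emph{Outline of the proofs:} Let $c_m$ be a critical point of the discriminant $\Delta$. We deform the state, or the potential, so that $\Delta$ varies by $\dot\Delta/(c_m-\lambda)$. The chain rule $\delta\cH=\sum\omega_j\delta I_j$ then becomes a linear system for the frequencies whose off-diagonal coefficients are negative (Section \ref{sform}). Testing it on two explicit vectors gives Theorem \ref{strong}(i) (Section \ref{slead}). After normalization, the Toda and KdV systems have the same form and are diagonally dominant with margin $1/8$. A transfer matrix estimate (Section \ref{sspec}) shows that their coefficients are close, so their solutions are close (Section \ref{send}). Theorem \ref{actions} is proved in Section \ref{sact}, which is not used elsewhere.

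\medskip

\emph{Related work:} The only earlier proof of Theorem \ref{main} known to us is the original one; see also the survey \cite{BCM}. It uses the semiclassical spectral asymptotics of \cite{BKP2}, Theorem \ref{actions}, the Riemann bilinear relations, asymptotics for the zeros of the normalized differentials, and estimates of singular integrals over the bands. None of these is needed here. We assume only classical Floquet theory and the existence of Birkhoff coordinates.

The closest work in method is Korotyaev's study of the defocusing NLS equation \cite{K}, which builds on a L\"owner equation of Kargaev and Korotyaev. There the analogue of our matrix \eqref{A} appears, with its signs and row sums, and is inverted for small data as a perturbation of the identity. The deformations are the period preserving flows of Grinevich and Schmidt \cite{GS}. The trace formula for $\cH_2$ is due to Korotyaev and Kuksin \cite{KK}. Related formulas for Jacobi matrices are in \cite{KKr}, and formulas for the KdV frequencies in terms of the quasimomentum are in \cite{KM}. Lemma \ref{transfer} is the usual error analysis of the leapfrog scheme. Our contribution is to replace smallness by the maximum principle, to deduce Theorem \ref{strong}(i), and to bring both systems to the common form \eqref{system}.

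\section{Spectral asymptotics}\label{sspec}

We list the classical facts that we use, and then compare the two discriminants.

\medskip

\emph{Floquet theory} \cite{KP,MO,T}. Let $\Delta$ be either the discriminant of $-f''+qf=\lambda f$ over $[0,1/2]$, or $(-1)^N$ times the discriminant of $Ly=\mu y$. In the second case
\begin{equation}\label{det}
\Delta(\mu)=\fa^{-N}\det(L-\mu)+2(-1)^N.
\end{equation}
In statements covering both cases the spectral variable is called $\lambda$, and a dot denotes the derivative in it. The real set $\{|\Delta|\ge2\}$ consists of disjoint closed intervals $G_0<G_1<\cdots$, the gaps, and $(-1)^j\Delta\ge2$ on $G_j$. A gap is \emph{open} if it is not a point. The gap $G_0$ is a half-line. For Toda, $G_0=(-\infty,\mu_-]$ and the last gap is $G_N=[\mu_+,\infty)$. The zeros of $\dot\Delta$ are simple and real, one point $c_j$ in each bounded gap. The zeros of $\Delta$ are simple and real, one point $z_j$ between $G_{j-1}$ and $G_j$. On $\mathbb R$ put
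\[
v=\arcosh\max(1,|\Delta|/2),\qquad h_j=v(c_j)=\max_{G_j}v.
\]
The quasimomentum $k$ is the solution of $2\cos k=\Delta$ which is analytic with $\im k>0$ in the upper half-plane, continuous up to $\mathbb R$, real between the gaps, and equal to $\pi j+iv$ on $G_j$.

\medskip

\emph{Birkhoff coordinates} \cite{HK,KP}. The actions, normalized as in \cite{BKP}, are
\begin{equation}\label{act}
I_j=\frac1\pi\int_{G_j}v\,d\mu\quad\text{(Toda)},\qquad I_j=\frac2\pi\int_{G_j}v\,d\lambda\quad\text{(KdV)}.
\end{equation}
There are global real analytic coordinates $(X_j,Y_j)$ with $2I_j=X_j^2+Y_j^2$. They identify each Toda leaf with $\mathbb R^{2N-2}$. For KdV and $r=1,2$, they identify the Sobolev space $H^r_0$ of potentials of mean zero with $\{\sum j^{2r+1}I_j<\infty\}$. The Hamiltonians are real analytic functions of the actions (and of $\fa,\fb$). In particular the frequencies depend continuously on $(b,a)$, respectively on $q\in H_0^1$.

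Call a state \emph{regular} if all its gaps are open, and put $g=N-1$. Call a potential \emph{regular} if its open bounded gaps are exactly $G_1,\dots,G_g$ for some finite $g$. By the above, regular states are dense. Regular potentials with $g$ above any given bound are dense in $H_0^2$, hence in $C_0^1$.

\medskip

\emph{Symmetry.} The substitution $y_l\mapsto(-1)^ly_l$ shows that replacing $b$ by $-b$ turns $v(\mu)$ into $v(-\mu)$. This preserves $\cH$, so it exchanges $I_n,\omega_n$ with $I_{N-n},\omega_{N-n}$. It also exchanges $q_-$ and $q_+$. Hence only the left edge has to be treated.

\medskip

\emph{Comparison.} Put $\ep=1/(2N)$ and $V_l=\ep^{-2}(b_l+2-a_l-a_{l-1})$. Fix $B>0$. A state and a potential form an \emph{admissible pair} if, for all $l$,
\[
\|q\|_{C^1}<B,\qquad |b_l|+|a_l-1|<B\ep^2,\qquad |V_l-q(l\ep)|<B\ep.
\]
The state \eqref{data} and $q_-$ form such a pair, with $B$ depending only on a $C^1$ bound for $\alpha,\beta$. For admissible pairs we take $N$ large, and the threshold and all constants depend only on $B$. We use the variable $\lambda=4N^2(\mu+2)$ for the Toda objects and mark them by a superscript: $\Delta^N,v^N,G_j^N,c_j^N$. Unmarked objects belong to $q$.

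Let $U_j=(z_j,z_{j+1})$. By the min-max principle, $z_j=(2j-1)^2\pi^2+O(1)$ and $\max G_0^N=O(1)$. So there is a constant $K$ such that the interval
\[
\Lambda_j=\{\lambda\in\mathbb R:\ |\lambda-(2\pi j)^2|\le Kj\}
\]
contains $U_j$ for all $j\ge 1$, and $\Lambda_1$ contains $\max G_0^N$. Put $e_j=N^{-1}+j^3N^{-2}$.

\begin{lemma}\label{transfer}
Let $j\ge1$, $s=2\pi j$, and let $P(\lambda)$ be the Floquet matrix of $q$ in the coordinates $(sf,f')$. For $\lambda\in\Lambda_j$ and $0\le\nu\le3$ we have $\|\partial_\lambda^\nu P\|\le Cj^{-\nu}$. If $j\le N^{1/2}$, there is a matrix $P^N(\lambda)$ with determinant $1$ and trace $\Delta^N$ such that, for the same $\lambda$ and $\nu$,
\[
\|\partial_\lambda^\nu(P^N-P)\|\le Ce_jj^{-\nu}.
\]
\end{lemma}

\begin{proof}
By Cauchy's inequalities it suffices to treat $\nu=0$ on the complex disc $|\lambda-s^2|\le2Kj$. The vector $(sf,f')$ solves the linear system with matrix
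\[
\mathcal A(x)=\begin{pmatrix}0&s\\(q(x)-\lambda)/s&0\end{pmatrix}=\begin{pmatrix}0&s\\-s&0\end{pmatrix}+O(1).
\]
Its propagator over an interval of length $t$ therefore has norm at most $e^{Ct}$, which bounds $P$. Now let $j\le N^{1/2}$. Since $\mathcal A^2=(q-\lambda)\mathrm{Id}$ and $q$ is Lipschitz, the propagator over $[l\ep,(l+1)\ep]$ equals
\begin{equation}\label{step}
(1-\ep^2\lambda/2)\,\mathrm{Id}+\ep\mathcal A(l\ep)+O(\ep^2+\ep^3s^3).
\end{equation}
With $f_l=(-1)^ly_l$ and $u_l=a_{l-1}(f_l-f_{l-1})/\ep-\ep\lambda f_l/2$, the equation $Ly=\mu y$ becomes
\[
f_{l+1}=f_l+\frac\ep{a_l}\Big(u_l+\ep\Big(V_l-\frac\lambda2\Big)f_l\Big),\qquad
u_{l+1}=u_l+\ep V_lf_l-\frac{\ep\lambda}2(f_l+f_{l+1}).
\]
Thus the matrix of $(sf_l,u_l)\mapsto(sf_{l+1},u_{l+1})$ is also of the form \eqref{step}, and its norm is at most $e^{C\ep}$. Let $P^N$ be the product of these matrices for $0\le l<N$. It is conjugate to $(-1)^N$ times the Floquet matrix of $L$. Replacing one factor at a time gives $\|P^N-P\|\le CN(\ep^2+\ep^3s^3)\le Ce_j$.
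\end{proof}

\begin{lemma}\label{gaps}
For $j\ge1$ we have $h_j\le C$, $\dist(c_j,\partial U_j)\ge j/C$, and
\begin{equation}\label{concave}
\partial_\lambda^2\log|\Delta|\le-1/(Cj^2)\quad\text{on }U_j.
\end{equation}
If $j\le N^{1/2}$, then $U_j$ contains $G_j^N$ and meets no other Toda gap, and
\[
|c_j^N-c_j|\le Cje_j,\qquad |v^N-v|\le Ce_j^{1/2}\quad\text{on }U_j.
\]
\end{lemma}

\begin{proof}
On $U_j$ we have $|\Delta|\le C$ and $|\dot\Delta|\le C/j$, while $|\Delta(c_j)|\ge2$ and $\Delta$ vanishes at the endpoints. This gives the first two bounds. As $\Delta$ is entire of order $1/2$, Hadamard's theorem gives $\partial_\lambda^2\log|\Delta|=-\sum_p(\lambda-z_p)^{-2}$. Since $|U_j|\le Cj$, \eqref{concave} follows.

For $j\le N^{1/2}$ we have $|\Delta^N-\Delta|<1$ on $\Lambda_j$. So $|\Delta^N|$ is less than $1$ at the endpoints of $U_j$ and greater than $1$ at $c_j$. Hence $U_j$ contains a critical point of $\Delta^N$, and with it a whole Toda gap. It cannot meet two consecutive ones, because $\Delta$ has constant sign on $U_j$. Also $G_1^N$ does not lie to the left of $z_1$, where $\Delta>0$. The gap in $U_j$ is therefore $G_j^N$.

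At $c_j^N$ we have $|\dot\Delta|\le Ce_j/j$ and $|\Delta|\ge1$, so \eqref{concave} bounds $c_j^N-c_j$. Finally $|v^N-v|\le|\Delta^N-\Delta|^{1/2}$, since $\arcosh$ is concave and $\arcosh(1+t)\le\sqrt{2t}$.
\end{proof}

\section{Asymptotics of the actions}\label{sact}

Theorem \ref{actions} follows from the next proposition and the symmetry, since $F(M)\le M\le N^{1/2}$ and $M\to\infty$.

\begin{proposition}
For the data \eqref{data} and $n\le N^{1/2}$, put $\Gamma=\gamma_n^-+n^2/N$. Then
\[
8N^2I_n^N=I_n^-+O\big(\Gamma\sqrt{n/N}\,\big),\qquad N^2I_n^N=O(\Gamma^2/n).
\]
Moreover there is a constant $n_0$ such that $N^2I_n^N=O(n^{-3})$ for $n_0\le n\le N/2$.
\end{proposition}

\begin{proof}
Let $n\le N^{1/2}$, so that $e_n\le2n/N$. We first show that $|G_n^N|\le C\Gamma$. Put $E=(-1)^nP-\mathrm{Id}$, so that $\det E=2-|\Delta|$ on $U_n$, and define $E^N$ likewise. The entries $E_{12}$ and $E_{21}$ vanish at a Dirichlet and a Neumann eigenvalue, both in $G_n$. At an endpoint of $G_n$ we have $\tr E=\det E=0$, hence $E_{11}^2=E_{22}^2=-E_{12}E_{21}$. Since $\|\dot E\|\le C/n$, it follows that $\|E\|\le C(\gamma_n^-+d)/n$ on $U_n$, where $d=\dist(\lambda,G_n)$. At a point of $G_n^N\setminus G_n$ we have $\det E^N\le0$ and $1\le|\Delta|<2$, so \eqref{concave} gives
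\[
\frac{d^2}{Cn^2}\le\log\frac2{|\Delta|}\le\det E\le\det E-\det E^N\le C\Big(e_n\frac{\gamma_n^-+d}n+e_n^2\Big).
\]
Thus $d\le C\Gamma$, as required. The first assertion now follows from Lemma \ref{gaps} and $8N^2I_n^N-I_n^-=\frac2\pi\int_{G_n\cup G_n^N}(v^N-v)\,d\lambda$. The second follows because $|\ddot\Delta^N|\le Cn^{-2}$ gives $(v^N)^2\le|\Delta^N|-2\le C\Gamma^2/n^2$ on $G_n^N$.

Let $n_0\le n\le N/2$. By min-max, the points of the $n$th gap satisfy $\mu=-2\cos(\pi n/N)+O(N^{-2})$. For $n_0$ large they can be written $\mu=2\cos\theta$ with $\sin\theta$ comparable to $n/N$. Express the map $(y_l,a_{l-1}y_{l-1})\mapsto(y_{l+1},a_ly_l)$ in the basis $(e^{\pm i\theta},1)$, whose condition number is $O(N/n)$. Its matrix is
\[
\Theta+\frac{W(l/N)}{nN}+O\Big(\frac1{nN^2}\Big),\qquad \Theta=\mathrm{diag}(e^{i\theta},e^{-i\theta}),
\]
where $W$ is linear in $\alpha,\beta$, has mean zero, and is bounded in $C^1$. The product over a period equals
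\[
\Theta^N+\frac1{nN}\sum_{l=1}^N\Theta^{N-l}W(l/N)\Theta^{l-1}+O(n^{-2}).
\]
The diagonal entries of the sum are $O(1)$ because $W$ has mean zero. The other two are $O(1/\sin\theta)$ by summation by parts. So the product is $\Theta^N+O(n^{-2})$. It has a real eigenvalue $\pm e^v$, whence $v$ and $\sin N\theta$ are $O(n^{-2})$ throughout the gap. Therefore $\theta$ varies by $O(N^{-1}n^{-2})$ and $\mu$ by $O(N^{-2}n^{-1})$, and \eqref{act} gives the claim.
\end{proof}

\section{Formulas for the frequencies}\label{sform}

In this section the state or potential is regular and otherwise arbitrary, the Toda variable is $\mu$, and indices run from $1$ to $g$. Define
\begin{equation}\label{A}
A_{mj}=\int_{G_j}\frac{dv}{c_m-\lambda},\qquad dv=\dot v\,d\lambda.
\end{equation}
The integral converges for $j=m$ because $\dot v(c_m)=0$. For $j\ne m$, integration by parts gives
\begin{equation}\label{sign}
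A_{mj}=-\int_{G_j}\frac{v\,d\lambda}{(\lambda-c_m)^2}<0.
\end{equation}
Put $\kappa_j=\pi j/N$.

\begin{proposition}\label{linear}
For each $m$ the Toda frequencies satisfy
\begin{equation}\label{todasys}
\sum_jA_{mj}\omega_j=\pi N=\sum_j2\fa\sin\kappa_j\int_{G_j}\frac{\cosh(v/N)\,dv}{c_m-\mu},
\end{equation}
and for KdV one has
\begin{equation}\label{kdvsys}
\sum_jA_{mj}\,j=\frac18,\qquad
\sum_jA_{mj}\big((4\pi j)^3-\omega_j\big)=192\sum_j\int_{G_j}\frac{\pi jv^2\,dv}{c_m-\lambda}.
\end{equation}
\end{proposition}

The proof consists in differentiating the following trace formulas.

\begin{lemma}
One has
\begin{gather}
\cH-N\fa^2-\frac N2\fb^2=\frac{2\fa N}\pi\sum_j\sin\kappa_j\int_{G_j}\sinh\frac vN\,d\mu,\label{trT}\\
\cH_1=8\sum_jj\int_{G_j}v\,d\lambda,\qquad
\cH_2=\frac2\pi\sum_j\int_{G_j}\big((4\pi j)^3v-64\pi jv^3\big)\,d\lambda.\label{trK}
\end{gather}
\end{lemma}

\begin{proof}
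Let $f$ be $-2\fa\cos(k/N)$ for Toda, and $4k^2$ or $16k^4$ for KdV. It is real on $\mathbb R\setminus(G_1\cup\dots\cup G_g)$, so it extends by reflection to the complement of these gaps in $\mathbb C$. If $f_{-1}$ is the coefficient of $1/\lambda$ in its Laurent series at infinity, Cauchy's theorem gives
\begin{equation}\label{res}
\frac1\pi\sum_j\int_{G_j}\im f(\lambda+i0)\,d\lambda=-f_{-1}.
\end{equation}
For Toda, $f=O(|\mu|)$ and $f=2\fa\cosh(v/N)$ on $G_N$. By \eqref{det}, as $\mu\to+\infty$,
\[
\fa e^{v/N}=\big(\det(\mu-L)+O(1)\big)^{1/N}=\mu\exp\Big(-\frac\fb\mu-\frac{\cH}{N\mu^2}+O(\mu^{-3})\Big).
\]
Hence $-f_{-1}=\cH/N-\fb^2/2-\fa^2$, which proves \eqref{trT}. For a finite gap potential, $k^2$ has a pole at infinity with the classical expansion (see \cite[Section 2.3]{KK}, rescaled to period $1/2$)
\begin{equation}\label{kexp}
4k^2=\lambda-\frac{\cH_1}\lambda-\frac{\cH_2}{4\lambda^2}+O(\lambda^{-3}).
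\end{equation}
So $-f_{-1}$ is $\cH_1$ for $4k^2$ and $\cH_2/2$ for $16k^4$. Inserting $k=\pi j+iv$ in \eqref{res} proves \eqref{trK}.
\end{proof}

Let $\mathcal M$ be the manifold of regular states in a leaf, or of regular potentials with a given $g$. We write $\delta$ for the derivative along a tangent vector of $\mathcal M$. If $f$ is odd and entire, then $\int_{G_j}f(v)\,d\lambda$ can be written as an integral over a fixed contour around $G_j$. We may therefore differentiate under the integral sign:
\begin{equation}\label{vary}
\delta\int_{G_j}f(v)\,d\lambda=\int_{G_j}f'(v)\,\frac{\delta\Delta}{\dot\Delta}\,dv.
\end{equation}

\begin{lemma}\label{tangent}
For each $m$ there is a tangent vector with $\delta\Delta=\dot\Delta/(c_m-\lambda)$.
\end{lemma}

\begin{proof}
We claim that $\delta\Delta/\dot\Delta$ always lies in the span of the $g$ functions $1/(c_m-\lambda)$. For Toda this is a partial fraction expansion, since $\delta\Delta$ has degree at most $N-2$ on a leaf. For KdV and $j>g$, the identity $\Delta(c_j)=2(-1)^j$ holds on all of $\mathcal M$, so $\delta\Delta(c_j)=0$. The quotient thus has at most simple poles, at $c_1,\dots,c_g$. Variation of constants gives
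\[
\delta\Delta=\int_0^{1/2}y(x,\lambda)\,\delta q(x)\,dx,\qquad \dot\Delta=-\int_0^{1/2}y(x,\lambda)\,dx,
\]
where $y(x,\lambda)$ is the value at $x+1/2$ of the solution with Cauchy data $(0,1)$ at $x$. On the circles $|\lambda|=(2p+1)^2\pi^2$, $p\to\infty$, the standard estimate $y=\lambda^{-1/2}\sin(\sqrt\lambda/2)(1+o(1))$ holds uniformly in $x$. As $\delta q$ has mean zero, $\delta\Delta/\dot\Delta\to0$ on these circles. So the quotient is the sum of its principal parts, which proves the claim.

By \eqref{vary}, $\delta\Delta$ determines $\delta I_1,\dots,\delta I_g$ linearly. These take arbitrary values, as the Birkhoff coordinates show. Hence the quotients $\delta\Delta/\dot\Delta$ fill the whole span.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Take the tangent vector of Lemma \ref{tangent}. For Toda, \eqref{vary} gives $\delta I_j=A_{mj}/\pi$, so $\pi\,\delta\cH=\sum_jA_{mj}\omega_j$. On the other hand
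\[
(-\fa)^N\Delta=\mu^N-N\fb\mu^{N-1}+(N^2\fb^2/2-\cH)\mu^{N-2}+\cdots,
\]
and the leading coefficient in $\delta\Delta=\dot\Delta/(c_m-\mu)$ shows that $\delta\cH=N$. This is the first equality in \eqref{todasys}, and the second is the derivative of \eqref{trT}.

For KdV, $\delta\cH_2=\frac2\pi\sum_jA_{mj}\omega_j$, and the derivative of \eqref{trK} gives the second formula in \eqref{kdvsys}. The first is \eqref{res} for $f=8k\dot k/(c_m-\lambda)$. This function has no pole at $c_m$, has integrable singularities at the ends of the gaps, and has $f_{-1}=-1$ by \eqref{kexp}.
\end{proof}

\section{Leading order asymptotics}\label{slead}

Theorem \ref{strong}(i) follows by continuity from the next proposition, in which $\sigma_n\ge1$.

\begin{proposition}\label{twosided}
For a regular state put $R=(\mu_+-\mu_-)/2$ and $\sigma_n=\frac{\sinh(h_n/N)}{h_n/N}$. Then
\[
2\fa\,\sigma_n\sin\kappa_n\le\omega_n\le R\sin\kappa_n\qquad(0<n<N).
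\]
\end{proposition}

\begin{proof}
We show that for every $m$
\begin{equation}\label{barriers}
\sum_jA_{mj}\,2\fa\sigma_j\sin\kappa_j\le\pi N\le\sum_jA_{mj}\,R\sin\kappa_j.
\end{equation}
This suffices. Indeed, suppose that $t=\max_jy_j/\sin\kappa_j$ is positive and attained at $j=m$. Then \eqref{sign} and the right inequality give $(Ay)_m\ge t\sum_jA_{mj}\sin\kappa_j>0$. So $Ay\le0$ implies $y\le0$, componentwise. Since $(A\omega)_m=\pi N$, both bounds follow.

\emph{Left inequality.} The function $\psi_j(t)=\sigma_jt-N\sinh(t/N)$ is concave on $[0,h_j]$ and vanishes at both ends, so it is nonnegative there. Hence
\[
\int_{G_j}\frac{(\sigma_j-\cosh(v/N))\,dv}{c_m-\mu}=-\int_{G_j}\frac{\psi_j(v)\,d\mu}{(\mu-c_m)^2}\le0.
\]
The integration by parts is valid for $j=m$ too, because $\psi_m(v)$ vanishes to second order at $c_m$. Multiply by $2\fa\sin\kappa_j$, sum over $j$, and use \eqref{todasys}.

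\emph{Right inequality.} Put $\mu_0=(\mu_++\mu_-)/2$ and $c_m=\mu_0-R\cos\theta$, $0<\theta<\pi$. The function $\im k$, extended evenly to the lower half-plane, is nonnegative, harmonic outside $[\mu_-,\mu_+]$, and equal to $N\log|\mu|+O(1)$ at infinity. It therefore dominates $N$ times the Green function of the complement of this segment. In particular $v(\mu_0\pm R\cosh t)\ge Nt$ for $t\ge0$.

The function $k\dot k/(c_m-\mu)$ is $O(|\mu|^{-2}\log|\mu|)$ at infinity in the upper half-plane, so its integral over $\mathbb R$ vanishes. Taking imaginary parts and integrating by parts on $G_N$, we get
\[
\sum_j\kappa_jA_{mj}=\pi\int_{G_N}\frac{v\,d\mu}{(\mu-c_m)^2}
\ge\frac{\pi N}R\int_0^\infty\frac{dt}{\cosh t+\cos\theta}=\frac{\pi N\theta}{R\sin\theta}.
\]
The same argument with $(\pi N-k)\dot k$ and $G_0$ gives
\[
\sum_j(\pi-\kappa_j)A_{mj}\ge\frac{\pi N(\pi-\theta)}{R\sin\theta}.
\]
Let $\ell$ be the tangent line of the sine at $\kappa_m$. Then $\ell\ge\sin$ on $[0,\pi]$, so $\ell(\kappa)$ is a nonnegative combination of $\kappa$ and $\pi-\kappa$. By \eqref{sign},
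\[
\sum_jA_{mj}\sin\kappa_j\ge\sum_jA_{mj}\ell(\kappa_j)\ge\frac{\pi N\ell(\theta)}{R\sin\theta}\ge\frac{\pi N}R.\qedhere
\]
\end{proof}

For an admissible pair, $\fa=1+O(N^{-2})$ and $R\le\max|b_l|+2\max a_l\le2+O(N^{-2})$. Therefore
\begin{equation}\label{lead}
\omega_n^N=2\sin\kappa_n\,\big(1+O(N^{-2})\big)\qquad(0<n<N).
\end{equation}
If the state is regular we also get $h_n^N\le C$, because $1+\frac16(h_n^N/N)^2\le\sigma_n\le R/(2\fa)$.

\section{End of proof of Theorem \ref{main}}\label{send}

It remains to compare the two linear systems at the left edge. Put $J=[N^{1/3}]$.

\begin{proposition}\label{compare}
For an admissible pair and $1\le n\le J$,
\[
N^3(\omega_n^N-2\fa\sin\kappa_n)=\frac{(4\pi n)^3-\omega_n}{192}+O(nN^{-1/2}).
\]
\end{proposition}

\begin{proof}
Admissibility is an open condition and the frequencies are continuous. So we may assume that the state and the potential are regular, the latter with $g\ge J$. No constant below depends on $g$.

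\emph{Step 1: a common form.} Define $\rho_j,x_j,\phi_j$ for KdV and $\rho_j^N,x_j^N,\phi_j^N$ for Toda by
\begin{align*}
\rho_j&=j,&\rho_j^N&=N\omega_j^N/(2\pi),\\
\rho_jx_j&=\big((4\pi j)^3-\omega_j\big)/192,&\rho_j^Nx_j^N&=N^3(\omega_j^N-2\fa\sin\kappa_j),\\
\phi_j(t)&=\pi jt^3/3,&\phi_j^N(t)&=2\fa N^3\sin\kappa_j\,\big(N\sinh(t/N)-t\big).
\end{align*}
Passing from $\mu$ to $\lambda$ divides the Toda integrals in \eqref{todasys} by $4N^2$. In both cases Proposition \ref{linear} then reads
\[
\sum_jA_{mj}\rho_j=\frac18,\qquad \sum_jA_{mj}\rho_jx_j=\sum_jS_{mj},\qquad S_{mj}=\int_{G_j}\frac{\phi_j'(v)\,dv}{c_m-\lambda}.
\]
Eliminating $A_{mm}$ gives
\begin{equation}\label{system}
\frac{x_m}8+\sum_{j\ne m}w_{mj}(x_m-x_j)=\sum_jS_{mj},
\end{equation}
where, for $j\ne m$,
\begin{equation}\label{off}
w_{mj}=\int_{G_j}\frac{\rho_jv\,d\lambda}{(\lambda-c_m)^2}\ge0,\qquad S_{mj}=-\int_{G_j}\frac{\phi_j(v)\,d\lambda}{(\lambda-c_m)^2}.
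\end{equation}
Since $2\cosh v=(-1)^m\Delta$ on $G_m$ and $\dot\Delta(c_m)=0$, the remaining term is
\begin{equation}\label{diag}
S_{mm}=(-1)^{m+1}\int_{G_m}\frac{\phi_m'(v)}{2\sinh v}\,Q\,d\lambda,\qquad Q=\int_0^1\ddot\Delta\big(c_m+t(\lambda-c_m)\big)\,dt.
\end{equation}
Every finite system of the form \eqref{system} with $w_{mj}\ge0$ obeys the \emph{maximum principle}: $\max|x_m|$ is at most $8$ times the largest modulus of a right-hand side. To see this, take the row in which $|x_m|$ is largest.

\emph{Step 2: bounds.} By \eqref{lead}, for bounded $t$ and all $j$,
\begin{equation}\label{phi}
(\phi_j^N)'(t)=\pi\rho_j^Nt^2\big(1+O(N^{-2})\big).
\end{equation}
The heights $h_j$ and $h_j^N$ are bounded, so $|S_{mj}|\le Cw_{mj}$ for $j\ne m$ in both systems. We claim that both also satisfy
\begin{equation}\label{bounds}
\sum_j\rho_j\int_{G_j}v\,d\lambda\le C,\qquad \max_j|x_j|\le C.
\end{equation}

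For Toda the second bound follows from \eqref{lead}. The numbers $\log(a_l/\fa)$ are $O(N^{-2})$ and sum to zero, so $\sum a_l^2=N\fa^2+O(N^{-3})$. Thus the left side of \eqref{trT} is $O(N^{-3})$. This gives the first bound, because $\rho_j^N\le CN\sin\kappa_j$, $v\le N\sinh(v/N)$ and $d\lambda=4N^2d\mu$.

For KdV the sum in \eqref{bounds} equals $\cH_1/8$. Lemma \ref{gaps} then gives $\sum_{j\ne m}|S_{mj}|\le C$. In \eqref{diag} the first factor of the integrand is $O(m)$, we have $Q=O(m^{-2})$ by Lemma \ref{transfer}, and $|U_m|\le Cm$. So $S_{mm}=O(1)$, and the maximum principle bounds the $x_j$.

\emph{Step 3: truncation.} Let $m\le J$. In either system the gaps with $j>J$ lie to the right of $z_{J+1}$. By Lemma \ref{gaps} their distance from the $m$th critical point is at least $J/C$. By \eqref{off} and \eqref{bounds}, they contribute $O(J^{-2})=O(N^{-2/3})$ to \eqref{system}.

\emph{Step 4: the coefficients.} Let $j,m\le J$. Then $e_j\le2/N$, and $\rho_j^N=j(1+O(N^{-1}))$ by \eqref{lead}. In both systems the integrals in \eqref{off} and \eqref{diag} may be taken over $U_j$ and $U_m$, since the integrands vanish where $v=0$. By Lemma \ref{gaps} and \eqref{phi}, the differences
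\[
\rho_j^Nv^N-\rho_jv,\qquad \phi_j^N(v^N)-\phi_j(v),\qquad \frac{(\phi_j^N)'(v^N)}{\sinh v^N}-\frac{\phi_j'(v)}{\sinh v}
\]
are $O(jN^{-1/2})$ on $U_j$. Also $|c_m^N-c_m|\le Cm/N$, so outside $U_m$ we have $(\lambda-c_m^N)^{-2}=(\lambda-c_m)^{-2}(1+O(N^{-1}))$. As $j\le C(m+|\lambda-c_m|^{1/2})$ on $U_j$, it follows that
\[
\sum_{j\le J,\ j\ne m}\big(|w^N_{mj}-w_{mj}|+|S^N_{mj}-S_{mj}|\big)
\le\frac C{\sqrt N}\int_{m/C}^\infty\frac{m+\sqrt t}{t^2}\,dt\le\frac C{\sqrt N}.
\]
Lemma \ref{transfer} with $\nu=2,3$ gives $Q^N-Q=O(m^{-2}N^{-1})$ on $U_m$. Together with $Q=O(m^{-2})$ and $|U_m|\le Cm$, this yields $S^N_{mm}-S_{mm}=O(N^{-1/2})$.

\emph{Step 5: conclusion.} Subtract the two systems and put $d_j=x_j^N-x_j$. Since the $x_j^N$ are bounded, Steps 3 and 4 give
\[
\frac{d_m}8+\sum_{j\le J,\ j\ne m}w_{mj}(d_m-d_j)=O(N^{-1/2})\qquad(1\le m\le J).
\]
By the maximum principle, $d_n=O(N^{-1/2})$. Hence $\rho_n^Nx_n^N=\rho_nx_n+O(nN^{-1/2})$, which is the assertion.
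\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(ii)]
As $\alpha\in C^1$ has mean zero, $\sum_l\alpha(l/N)=O(1)$, and so $\fa=1+O(N^{-3})$. For $n\le N^{1/3}$, Taylor's formula gives
\[
2\fa\sin\kappa_n=\frac{2\pi n}N-\frac{(4\pi n)^3}{192N^3}+O(nN^{-11/3}).
\]
Proposition \ref{compare} with $q=q_-$ now gives $\omega_n^N=\Omega_n^-+O(nN^{-7/2})$. The right edge follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $1\le F(M)\le M\le N^{1/3}$. So Theorem \ref{strong}(ii) applies for $n\le F(M)$, and it implies \eqref{edge} because $nN^{-1/2}\le n^2F(M)M^{-1/2}$. Formula \eqref{lead} implies \eqref{bulk}, because $N^{-2}=O(M^{-2}\log M)$. It also implies \eqref{between}, because $0<\sin\kappa_{N-n}=\sin\kappa_n=\pi n/N+O(n^3/N^3)$. All constants depend only on a bound for the $C^1$ norms of $\alpha$ and $\beta$.
\end{proof}

\end{document}
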